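\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ldb}{\{\!\!\{}
\newcommand{\rdb}{\}\!\!\}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\Der}{Der}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Test variables for double Poisson vertex algebras]
{Test variables for double Poisson vertex algebras and non-commutative
Adler-Gelfand-Dickey hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

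\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Sole, Kac and Valeri that the
non-commutative KP and Gelfand-Dickey hierarchies are bi-Hamiltonian for a
compatible pair of double Poisson vertex algebra structures. Evaluating
$2$-fold $\lambda$-brackets on freely adjoined variables turns them into
ordinary derivations, and the Jacobi identity for the Adler bracket reduces
to the cyclicity of a trace. The same method gives short proofs of their
theorems on the master formula, on representation algebras and on non-local
Dirac reduction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the definitions of \cite{DSKV15}. Let $\mc V$ be a
\emph{differential algebra}, that is, a unital associative algebra with a
derivation $\partial$, over a field $\mb F$ of characteristic $0$. A
\emph{$2$-fold $\lambda$-bracket} is a bilinear map
$\ldb-_\lambda-\rdb:\mc V\times\mc V\to\mc V^{\otimes2}[\lambda]$ such that
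\begin{align}
\label{eq:second}
\ldb a_\lambda\partial b\rdb&=(\lambda+\partial)\ldb a_\lambda b\rdb\,,
&\ldb a_\lambda bc\rdb&=\ldb a_\lambda b\rdb c+b\ldb a_\lambda c\rdb\,,\\
\label{eq:first}
\ldb\partial a_\lambda b\rdb&=-\lambda\ldb a_\lambda b\rdb\,,
&\ldb ab_\lambda c\rdb&=\ldb a_{\lambda+\partial}c\rdb_\to\star_1b
+(e^{\partial\partial_\lambda}a)\star_1\ldb b_\lambda c\rdb\,.
\end{align}
Here $(x\otimes y)\star_1b=xb\otimes y$ and
$a\star_1(x\otimes y)=x\otimes ay$, and in the last two terms $\lambda$ is
shifted by $\partial$ acting on $b$ and on $a$ respectively. One calls
$\mc V$ a \emph{double Poisson vertex algebra} (double PVA) if moreover
\begin{align}
\label{eq:skew}
&\ldb a_\lambda b\rdb=-\ldb b_{-\lambda-\partial}a\rdb^\sigma
&&\text{(skewsymmetry)}\,,\\
\label{eq:jacobi}
&\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L-\ldb b_\mu\ldb a_\lambda c\rdb\rdb_R
=\ldb\ldb a_\lambda b\rdb_{\lambda+\mu}c\rdb_L
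&&\text{(Jacobi identity)}\,.
\end{align}
The permutation $\sigma$ moves the last tensor factor to the front. On the
left of \eqref{eq:jacobi}, $L$ and $R$ indicate the tensor factor to which the
outer bracket is applied. On the right,
$\ldb(x\otimes y)_\lambda c\rdb_L=\ldb x_{\lambda+\partial}c\rdb_\to\otimes_1y$,
where $\otimes_1$ inserts $y$ as the middle factor.

Write $\tint$ for the class modulo commutators and total derivatives. The
\emph{Hamiltonian vector field} $\{\tint h,b\}$ is obtained from
$\ldb h_\lambda b\rdb$ by setting $\lambda=0$ and multiplying the two factors.
For $m\geq1$, let $\mc V_m$ be the commutative algebra generated by symbols
$a_{ij}$ ($a\in\mc V$, $1\leq i,j\leq m$), subject to the condition that
$a\mapsto(a_{ij})$ be a homomorphism $\mc V\to\Mat_m\mc V_m$, with
$\partial a_{ij}=(\partial a)_{ij}$. In Sweedler's notation, put
\begin{equation}\label{eq:Vm}
\{a_{ij}{}_\lambda b_{hk}\}
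=\ldb a_\lambda b\rdb'_{hj}\,\ldb a_\lambda b\rdb''_{ik}\,.
\end{equation}
Finally, $L\in\mc V((\partial^{-1}))$ is of \emph{Adler type} if its symbol
satisfies
\begin{equation}\label{eq:adler}
\begin{split}
\ldb L(z)_\lambda L(w)\rdb
={}&L(z)\otimes i_z(z-w-\lambda-\partial)^{-1}L(w)\\
&-L(w+\lambda+\partial)\otimes i_z(z-w-\lambda-\partial)^{-1}L^*(\lambda-z)\,,
\end{split}
\end{equation}
where $L^*$ is the formal adjoint and $i_z$ is the expansion for large $z$.

Let $\mc R_I=\mb F\langle u_i^{(n)}\mid i\in I,\,n\in\mb Z_+\rangle$ be the
free differential algebra. The theory of De Sole, Kac and Valeri culminates
in the following result \cite[Cor.~3.27, Thm.~5.3]{DSKV15}, which we regard
as its main theorem.

\begin{theorem}\label{thm:main}
Fix $N\geq1$, and let $I=\{i\in\mb Z\mid i\geq-N\}$ (the KP case) or
$I=\{-N,\dots,-1\}$ (the Gelfand-Dickey case). Let $\mc V=\mc R_I$,
$L=\partial^N+\sum_{i\in I}u_i\partial^{-i-1}$, and
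$h_k=\frac Nk\res L^{k/N}$ for $k\geq1$.
\begin{enumerate}[(a)]
\item There are $2$-fold $\lambda$-brackets $H$ and $K$ on $\mc V$, given by
\eqref{eq:adler} and by
\begin{equation}\label{eq:K}
\begin{split}
\ldb L(z)_\lambda L(w)\rdb_K
={}&i_z(z-w-\lambda)^{-1}\big(L(z)-L(w+\lambda)\big)\otimes1\\
&+1\otimes i_z(z-w-\lambda-\partial)^{-1}\big(L(w)-L^*(\lambda-z)\big)
\end{split}
\end{equation}
respectively. All their linear combinations are double PVA structures.
\item For every $m\geq1$, they induce by \eqref{eq:Vm} compatible Poisson
vertex algebra (PVA) structures on $\mc V_m$.
\item We have $\{\tint h_k,-\}_K=0$ for $k\leq N$, and
$\{\tint h_k,-\}_H=\{\tint h_{k+N},-\}_K$ for all $k\geq1$. The corresponding
Hamiltonian equations are $dL/dt_k=[(L^{k/N})_+,L]$. These flows commute, and
the $\tint h_k$ are in involution for both brackets.
\end{enumerate}
\end{theorem}

The proof in \cite{DSKV15} rests on three general theorems, concerning the
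master formula, the algebras $\mc V_m$, and operators of Adler type. A fourth
one, on Dirac reduction, allows one to impose $u_{-N}=0$. We prove all four in
their original generality (Theorems \ref{thm:master}, \ref{thm:Vm},
\ref{thm:adler} and \ref{thm:dirac}), and use no result of \cite{DSKV15}.

The method is to write $xp^{(n)}y$ in place of $(x\otimes y)\lambda^n$, where
$p$ is a freely adjoined variable. Then $\ldb a_\lambda-\rdb$ becomes a
derivation, and \eqref{eq:jacobi} becomes one component of an ordinary Jacobi
identity. The passage from generators to the whole algebra is now formal
(Proposition \ref{prop:jacobi}); it needs neither Leibniz rules for triple
brackets nor the various actions of $\mc V^{\otimes2}$ on $\mc V^{\otimes3}$.
The twelve-term $\delta$-function computation for the Adler bracket is
replaced by the single formula \eqref{eq:key}. The twenty-four terms in the
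Jacobi identity for the Dirac bracket are replaced by the single formula
\eqref{eq:diracT}, which gives admissibility at the same time.

Several ingredients are borrowed. The cyclic form of the Jacobi identity and
formula \eqref{eq:Vm} go back to Van den Bergh \cite{VdB08}. Double
derivations are viewed as derivations of a free product in \cite{Gin05}. The
closest precedent for our method is the non-commutative Hamiltonian formalism
of \cite{OS98,Kup00}. Our test variables are a polarized form of the odd
variables $\theta$ of Olver and Sokolov, which Casati and Wang \cite{CW22}
related to double brackets in the difference setting. The map $\A$ and the
trace of Section \ref{sec:adler} are due to Adler \cite{Adl79}, and the
computation of the flows is the classical one, see \cite{Dic03}. Identity
\eqref{eq:signs} is an associative analogue of the modified Yang-Baxter
equation, by which Semenov-Tian-Shansky \cite{STS83} treated the commutative
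case. Section \ref{sec:dirac} adapts the ``starred variables'' of constrained
mechanics, see \cite{HRT76}. For other recent treatments of the general
theory, by wheelgebras and by $n$-fold brackets, see \cite{FH25} and
\cite{Li26} respectively.

\section{Preliminaries and notation}

\subsection{Brackets as operators}\label{sec:operators}

Let $(a\otimes b)\bullet(c\otimes d)=ac\otimes db$, and endow
$\mc E=\mc V^{\otimes2}((\lambda^{-1}))$ with the product
$(AB)(\lambda)=A(\lambda+\partial)\bullet B(\lambda)$. This is the algebra of
pseudodifferential operators over $\mc V\otimes\mc V^{op}$. The polynomials
form a subalgebra $\mc E_+$, and
$A=\sum A_n\lambda^n\mapsto A^\dagger=\sum(-\lambda-\partial)^nA_n^\sigma$ is
an anti-involution.

Call a linear map $\phi:\mc V\to\mc E$ a \emph{$\partial$-derivation} if
$$
\phi(\partial b)=(\lambda+\partial)\phi(b)\,,\qquad
\phi(bc)=(1\otimes c)\phi(b)+(b\otimes1)\phi(c)\,.
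$$
Such a map is determined by its values on differential generators, and it
remains a $\partial$-derivation after right multiplication by an element of
$\mc E$. Put $\Pi_{ba}=\ldb a_\lambda b\rdb$. The rules \eqref{eq:first} read
\begin{equation}\label{eq:firstop}
\Pi_{c,\partial a}=-\Pi_{ca}\lambda\,,\qquad
\Pi_{c,ab}=\Pi_{ca}(b\otimes1)+\Pi_{cb}(1\otimes a)\,.
\end{equation}
Taking adjoints, we see that \eqref{eq:second} and \eqref{eq:first} mean:
\begin{equation}\label{eq:bracket}
b\mapsto\Pi_{ba}\ \text{ and }\ b\mapsto\Pi_{ab}^\dagger\
\text{ are $\partial$-derivations, for every $a$.}
\end{equation}
Skewsymmetry means $\Pi_{ba}=-\Pi_{ab}^\dagger$. By \eqref{eq:bracket} both
sides are brackets, so it is enough to check skewsymmetry on generators.

\subsection{Test variables}

Let $\mc P$ be the free differential algebra on countably many \emph{test
variables} $p,q,r,\dots$, and let $\mc W=\mc V*\mc P$ be the free product. It
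is the direct sum of the spaces
$\mc Vt_1\mc V\cdots t_k\mc V\simeq\mc V^{\otimes(k+1)}$, where each $t_i$ is a
derivative, of order $\geq0$, of a test variable. For $A\in\mc E_+$,
$T\in\mc V^{\otimes3}[\lambda,\mu]$ and $F,G\in\mc W$, set
$$
A[F]=\sum_nA_n'F^{(n)}A_n''\,,\qquad
T[F,G]=\sum_{m,n}T_{mn}'F^{(m)}T_{mn}''G^{(n)}T_{mn}'''\,.
$$
Then $A[p]$ determines $A$, $T[p,q]$ determines $T$, and
\begin{equation}\label{eq:parts}
(AB)[F]=A[B[F]]\,,\qquad \tint G\,A[F]=\tint F\,A^\dagger[G]\,.
\end{equation}

\begin{lemma}\label{lem:test}
If $r$ does not occur in $F\in\mc W$ and $\tint Fr=0$, then $F=0$.
\end{lemma}
\begin{proof}
Define a linear map on $\mc W$ by $xr^{(n)}y\mapsto(-\partial)^n(yx)$, for
$x,y$ not containing $r$, and by zero on words of degree $\neq1$ in $r$. It
kills commutators and total derivatives, and it sends $Fr$ to $F$.
\end{proof}

Let $\mf D$ be the Lie algebra of derivations of $\mc W$ which commute with
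$\partial$ and vanish on $\mc P$. Every derivation $\mc V\to\mc W$ commuting
with $\partial$ extends uniquely to an element of $\mf D$.

\subsection{Cyclic form of the Jacobi identity}

Let $T_{abc}(\lambda,\mu)=\ldb a_\lambda\ldb b_\mu c\rdb\rdb_L$, and suppose
that the bracket is skewsymmetric. Apply \eqref{eq:skew} to the inner bracket
in the second term of \eqref{eq:jacobi}, and to the outer bracket in the third
term. Then \eqref{eq:jacobi} becomes
\begin{equation}\label{eq:cyc0}
T_{abc}(\lambda,\mu)+T_{bca}(\mu,\nu)^\sigma+T_{cab}(\nu,\lambda)^{\sigma^2}=0\,,
\qquad\nu=-\lambda-\mu-\partial\,,
\end{equation}
with $\partial$ acting on the coefficients. For distinct test variables put
$$
\tau(pa,qb,rc)=\tint T_{abc}[p,q]\,r\,.
$$
Evaluate \eqref{eq:cyc0} at $[p,q]$, multiply by $r$ and integrate by parts,
so that $\nu^n$ turns into $r^{(n)}$. By Lemma \ref{lem:test}, the Jacobi
identity for $a,b,c$ is equivalent to
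\begin{equation}\label{eq:cyc}
\tau(pa,qb,rc)+\tau(qb,rc,pa)+\tau(rc,pa,qb)=0\,.
\end{equation}

\section{Double Poisson vertex algebras and Hamiltonian vector fields}

\subsection{The Jacobi identity on generators}

Given a $2$-fold $\lambda$-bracket, $a\in\mc V$ and $F\in\mc W$, define
$X_{a,F}\in\mf D$ by $X_{a,F}\,b=\Pi_{ba}[F]$ for $b\in\mc V$. By
\eqref{eq:firstop},
\begin{equation}\label{eq:Xrules}
X_{\partial a,F}=-X_{a,\partial F}\,,\qquad X_{ab,F}=X_{a,bF}+X_{b,Fa}\,.
\end{equation}
By \eqref{eq:parts} and Lemma \ref{lem:test}, skewsymmetry for $a,b$ is
equivalent to
\begin{equation}\label{eq:Xskew}
\tint G\,X_{a,F}\,b=-\tint F\,X_{b,G}\,a\,,
\end{equation}
either for all $F,G$ or just for $F=p$, $G=q$. We assume skewsymmetry in this
subsection.

A \emph{gradient} of $h\in\mc W$ is a finite family $(a_i,F_i)$ in
$\mc V\times\mc W$ such that
$$
\tint Dh=\sum_i\tint F_i\,Da_i\quad\text{for all }D\in\mf D\,.
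$$
Gradients exist: for a word $a_0t_1a_1\cdots t_ka_k$, let $F_i$ be the part to
the right of $a_i$ times the part to its left. Put $X_h=\sum_iX_{a_i,F_i}$. By
\eqref{eq:Xskew},
$$
\tint G\,X_hb=-\tint X_{b,G}\,h\qquad(b\in\mc V,\ G\in\mc W)\,.
$$
By Lemma \ref{lem:test}, $X_h$ therefore depends only on $\tint h$, and not on
the gradient. Summing the same equality over a gradient of $g$ shows that
$\{h,g\}:=\tint X_hg$ is a skewsymmetric bracket on $\tint\mc W$. For
$a\in\mc V$ we have $X_{pa}=X_{a,p}$, while $X_a=X_{a,1}$ restricts to
$\{\tint a,-\}$ on $\mc V$.

Let $J_{f,g}=[X_f,X_g]-X_{\{f,g\}}\in\mf D$. Then
$$
j(f,g,h):=\tint J_{f,g}h=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}
$$
is totally skewsymmetric. Directly from the definitions,
\begin{equation}\label{eq:pq}
T_{abc}[p,q]\ \text{ is the part of }\ X_{a,p}X_{b,q}\,c\
\text{ in which $p$ precedes $q$.}
\end{equation}
The part of $\tint\mc W$ trilinear in $p,q,r$ is a direct sum of two
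components, according to the cyclic order of these letters. By \eqref{eq:pq},
one component of $j(pa,qb,rc)$ is the left side of \eqref{eq:cyc}. By
skewsymmetry of $j$, the other is minus the same expression with $pa$ and $qb$
exchanged.

\begin{proposition}\label{prop:jacobi}
Let $\mf g\subset\mf D$ be a Lie subalgebra containing all $X_{a,F}$. Let
$S\subset\mc V$ be a subset on which no non-zero element of $\mf g$ vanishes
identically; for instance, $\mf g=\mf D$ and $S$ is a set of differential
generators. If \eqref{eq:jacobi} holds for all $a,b,c\in S$, then $\mc V$ is a
double PVA, and
\begin{equation}\label{eq:hom}
[X_f,X_g]=X_{\{f,g\}}\quad\text{for all }f,g\in\mc W\,.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $r$ does not occur in $f,g$, and that $j(f,g,rc)=0$ for all
$c\in S$. By Lemma \ref{lem:test}, $J_{f,g}\in\mf g$ vanishes on $S$. Hence
$J_{f,g}=0$, and $j(f,g,-)=0$.

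By hypothesis, $j(pa,qb,rc)=0$ for $a,b,c\in S$ and distinct $p,q,r$. We use
the above observation three times, permuting the arguments of $j$ in between.
It gives $J_{pa,qb}=0$, then $J_{pa,g}=0$ for all $g$, and then $J_{f,g}=0$ for
all $f,g$. Thus $j=0$, and \eqref{eq:cyc} holds for all $a,b,c\in\mc V$.
\end{proof}

\subsection{Algebras of differential functions}

An \emph{algebra of differential functions} is a differential algebra $\mc V$
with derivations
$\partial_\alpha=\partial/\partial u_i^{(n)}:\mc V\to\mc V^{\otimes2}$, for
$\alpha=(i,n)\in I\times\mb Z_+$, such that each element is killed by almost
all of them, and
\begin{equation}\label{eq:strong}
[\partial_{(i,n)},\partial]=\partial_{(i,n-1)}\,,\qquad
(\partial_\alpha\otimes1)\partial_\beta=(1\otimes\partial_\beta)\partial_\alpha\,,
\end{equation}
where $\partial_{(i,-1)}=0$. In both identities the difference of the two
sides is a derivation, so they can be checked on generators. They therefore
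hold on $\mc R_I$, with $\partial_{(i,n)}u_j^{(m)}=\delta_{ij}\delta_{nm}1\otimes1$,
and on $\mc V*\mc R_I$. If $\mc V$ does not contain the variables $u_i$, we
read conditions on the $u_i$ in this free product; this reproduces the
convention of \cite{DSKV15}. Put
$D_{f,i}=\sum_n(\partial_{(i,n)}f)\lambda^n\in\mc E_+$.

\begin{theorem}[{\cite[Thm.~3.10]{DSKV15}}]\label{thm:master}
Let $\mc V$ be an algebra of differential functions, and let
$\Pi_{ji}\in\mc E_+$ for $i,j\in I$. The master formula
\begin{equation}\label{eq:master}
\ldb f_\lambda g\rdb=\sum_{i,j\in I}D_{g,j}\,\Pi_{ji}\,D_{f,i}^\dagger
\end{equation}
defines a $2$-fold $\lambda$-bracket, and every $2$-fold $\lambda$-bracket on
$\mc R_I$ has this form. If \eqref{eq:skew} and \eqref{eq:jacobi} hold on the
$u_i$, then $\mc V$ is a double PVA.
\end{theorem}

The converse of the last assertion is trivial when the $u_i$ lie in $\mc V$.
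Otherwise it may fail, as it does when all $\partial_\alpha$ are zero.

\begin{proof}
After passing to $\mc V*\mc R_I$ if necessary, we may assume that
$u_i\in\mc V$. By the first identity in \eqref{eq:strong},
$f\mapsto D_{f,i}$ is a $\partial$-derivation. Hence \eqref{eq:master}
satisfies \eqref{eq:bracket}. It gives $\ldb u_i{}_\lambda u_j\rdb=\Pi_{ji}$,
and these values determine a bracket on $\mc R_I$. It is visibly skewsymmetric
if $\Pi_{ji}=-\Pi_{ij}^\dagger$.

For $P\in\mc W^I$, put $P_{(i,n)}=P_i^{(n)}$ and define $\xi_P\in\mf D$ by
$\xi_Pf=\sum_iD_{f,i}[P_i]=\sum_\alpha(\partial_\alpha f)[P_\alpha]$ for
$f\in\mc V$. With $f_{\alpha\beta}=(\partial_\alpha\otimes1)\partial_\beta f$,
the second identity in \eqref{eq:strong} gives
$$
\xi_P\xi_Qf=\xi_{\xi_PQ}f+\sum_{\alpha,\beta}
\big(f_{\alpha\beta}[P_\alpha,Q_\beta]+f_{\alpha\beta}[Q_\alpha,P_\beta]\big)\,.
$$
The sum is symmetric in $P$ and $Q$, so the $\xi_P$ form a Lie algebra
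$\mf g$. It contains all $X_{f,F}$ by \eqref{eq:master}, and $\xi_Pu_i=P_i$.
Now apply Proposition \ref{prop:jacobi} with $S=\{u_i\}$.
\end{proof}

\subsection{The algebras $\mc V_m$}

\begin{theorem}[{\cite[Thm.~3.22]{DSKV15}}]\label{thm:Vm}
If $\mc V$ is a double PVA, then \eqref{eq:Vm} defines a PVA structure on
$\mc V_m$.
\end{theorem}
\begin{proof}
We specialize the test variables to multiples of the matrix units $E_{ij}$.
Let $\mc C=\mc V_m[s^{(n)},t^{(n)}\mid n\in\mb Z_+]$. For $F\in\Mat_m\mc C$,
the map $b\mapsto\Pi_{ba}[F]$ is a derivation $\mc V\to\Mat_m\mc C$. By the
definition of $\mc V_m$, it is the entrywise action of a unique derivation
$X_{a,F}$ of $\mc C$ which commutes with $\partial$ and kills $s,t$. The rules
\eqref{eq:Xrules} still hold. For $\phi\in\mc C$ put
$Y_{a_{ij},\phi}=X_{a,\phi E_{ji}}$. Since $bE_{ji}=\sum_kb_{kj}E_{ki}$ and
$E_{ji}a=\sum_ka_{ik}E_{jk}$, we get
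$$
Y_{(ab)_{ij},\phi}
=\sum_k\big(Y_{a_{ik},\,b_{kj}\phi}+Y_{b_{kj},\,a_{ik}\phi}\big)\,.
$$
So $a_{ij}\mapsto Y_{a_{ij},-}$ respects the relations of $\mc V_m$, and extends
to a derivation of $\mc V_m$ with values in the module of linear maps
$\mc C\to\Der\mc C$, on which $\mc V_m$ acts by multiplying the argument. Thus
$$
Y_{fg,\phi}=Y_{f,g\phi}+Y_{g,f\phi}\,,\qquad
Y_{\partial f,\phi}=-Y_{f,\partial\phi}\qquad(f,g\in\mc V_m)\,,
$$
where the second rule propagates from the generators by the first. Write
$Y_{f,\phi}\,g=\sum_n(f_{(n)}g)\phi^{(n)}$. The properties of $Y$ say precisely
that $\{f_\lambda g\}=\sum_n(f_{(n)}g)\lambda^n$ is sesquilinear and satisfies
both Leibniz rules. On generators it is \eqref{eq:Vm}. It is skewsymmetric on
generators by \eqref{eq:skew}, hence everywhere, as in Section
\ref{sec:operators}. The Jacobi identity reads
\begin{equation}\label{eq:Yjac}
[Y_{f,s},Y_{g,t}]=\sum_nY_{f_{(n)}g,\,s^{(n)}t}\,.
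\end{equation}

Let $A=\Pi_{ba}$. Since $\{pa,qb\}=\tint qA[p]$, equation \eqref{eq:hom} gives
$$
[X_{a,p},X_{b,q}]
=\sum_n\big(X_{A_n',\,p^{(n)}A_n''q}+X_{A_n'',\,qA_n'p^{(n)}}\big)\,.
$$
Apply this to $c\in\mc V$, and map $\mc W$ to $\Mat_m\mc C$ by
$p\mapsto sE_{ji}$, $q\mapsto tE_{kh}$. This homomorphism intertwines the two
kinds of derivations $X$. Since $E_{ji}A_n''E_{kh}=(A_n'')_{ik}E_{jh}$ and
$E_{kh}A_n'E_{ji}=(A_n')_{hj}E_{ki}$, we obtain \eqref{eq:Yjac} for $f=a_{ij}$,
$g=b_{hk}$. Both sides of \eqref{eq:Yjac} are derivations, and by skewsymmetry
the validity of the Jacobi identity for a triple does not depend on its order.
So we may free the arguments one at a time, as in Proposition
\ref{prop:jacobi}.
\end{proof}

\section{Adler type operators and non-commutative hierarchies}
\label{sec:adler}

\subsection{The Adler map}

Split $\mc W((\partial^{-1}))$ into the subalgebras of differential operators
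and of operators of negative order, and write $x=x_++x_-=x^++x^-$ accordingly.
Let $\Tr=\tint\res$. Then $\Tr(xy)=\Tr(yx)$: indeed, for $k=m+n+1\geq0$ the
residue of $a\partial^m\circ b\partial^n$ is $\binom mkab^{(k)}$, and
$\binom mk=(-1)^k\binom nk$. Moreover $\Tr(x^+y^+)=\Tr(x^-y^-)=0$, so that
$\Tr(x^+y)=\Tr(xy^-)$. We shall use the identity
\begin{equation}\label{eq:signs}
\Tr(x_1^-x_2^+x_3)+\Tr(x_2^-x_3^+x_1)+\Tr(x_3^-x_1^+x_2)=\Tr(x_1x_2x_3)\,.
\end{equation}
To see it, expand the right side into eight terms. The two terms with equal
signs vanish. In each of the other six there is exactly one place, in the
cyclic order, where a minus is followed by a plus.

For $L=\sum_iu_i\partial^{-i-1}\in\mc V((\partial^{-1}))$, the \emph{Adler map}
is
\begin{equation}\label{eq:A}
\A(P)=(LP)_+L-L(PL)_+=L(PL)_--(LP)_-L\,.
\end{equation}
Elements of $\mf D$ act on operators coefficientwise.

\begin{lemma}\label{lem:adler}
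The coefficient of $z^{-i-1}$ on the right side of \eqref{eq:adler}, evaluated
at $F\in\mc W$, is the symbol of $\A(\partial^i\circ F)$. Hence $L$ is of Adler
type if and only if $X_{u_i,F}L=\A(\partial^i\circ F)$ for all $i\in\mb Z$ and
$F\in\mc W$.
\end{lemma}
\begin{proof}
Let $\delta=\sum_{i\in\mb Z}z^{-i-1}\partial^i$. Then
$\partial^n\delta=z^n\delta$ and $\delta_+=i_z(z-\partial)^{-1}$. Hence
$L\delta=L(z)\delta$. Moving the powers of $\partial$ in $FL$ to the left, we
also get $\delta\circ FL=\delta\circ c$, where
$$
c=\sum_ii_z(z-\partial)^{-i-1}(Fu_i)=\big(1\otimes L^*(\lambda-z)\big)[F]\,.
$$
Therefore $\A(\delta\circ F)=L(z)\,\delta_+\circ FL-L\,\delta_+\circ c$. The
symbols of these two terms are the two terms of \eqref{eq:adler}, evaluated at
$F$.
\end{proof}

\begin{example}
For $L=\partial+u$ we find $\A(\partial^{-1}\circ p)=pu-up-\partial p$. This is
the affine bracket
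$\ldb u_\lambda u\rdb=1\otimes u-u\otimes1-(1\otimes1)\lambda$.
\end{example}

\begin{theorem}[{\cite[Thm.~3.26]{DSKV15}}]\label{thm:adler}
If $L$ is of Adler type for a $2$-fold $\lambda$-bracket on $\mc V$, then the
differential subalgebra generated by its coefficients is a double PVA.
\end{theorem}
\begin{proof}
By \eqref{eq:adler} the bracket restricts to this subalgebra, so we may assume
that it is all of $\mc V$. Let $P_1=\partial^i\circ p$, $P_2=\partial^j\circ q$,
$P_3=\partial^k\circ r$, and put $x_a=LP_a$, $y_a=P_aL$. For any operator
$M=\sum_nm_n\partial^{-n-1}$ we have $\Tr(MP_3)=\tint m_kr$, and similarly for
$P_1,P_2$. By Lemma \ref{lem:adler},
$$
\tint q\,X_{u_i,p}u_j=\Tr(\A(P_1)P_2)=\Tr(x_1^+x_2)-\Tr(y_1^+y_2)\,.
$$
Symmetrizing in $1,2$ gives $\Tr(x_1x_2)-\Tr(y_1y_2)=0$. This is
\eqref{eq:Xskew} on generators, so the bracket is skewsymmetric.

Next, apply $X_{u_i,p}$ to $X_{u_j,q}L=(LP_2)_+L-L(P_2L)_+$. The letter $p$
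precedes $q$ exactly when we differentiate the first $L$ in either term. By
\eqref{eq:pq},
$$
\tau(pu_i,qu_j,ru_k)=\Tr\big(\A(P_1)P_2x_3^-\big)-\Tr\big(\A(P_1)y_2^+P_3\big)\,.
$$
Substitute $\A(P_1)=x_1^+L-Ly_1^+$ in the first trace, and
$\A(P_1)=Ly_1^--x_1^-L$ in the second:
\begin{equation}\label{eq:key}
\begin{split}
\tau(pu_i,qu_j,ru_k)={}&\Tr(x_3^-x_1^+x_2)-\Tr(y_1^-y_2^+y_3)\\
&+\Tr(x_1^-Ly_2^+P_3)-\Tr(x_3^-Ly_1^+P_2)\,.
\end{split}
\end{equation}
Now sum over the cyclic permutations of $1,2,3$. The two terms in the second
line are cyclic shifts of one another, so they cancel. By \eqref{eq:signs},
the first line gives $\Tr(x_1x_2x_3)-\Tr(y_1y_2y_3)$. This is zero, because
both traces equal $\Tr(LP_1LP_2LP_3)$. Thus \eqref{eq:cyc} holds on
generators, and Proposition \ref{prop:jacobi} applies.
\end{proof}

\subsection{The KP and Gelfand-Dickey hierarchies}

\begin{proof}[Proof of Theorem \ref{thm:main}]
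For $c\in\mb F$, the Adler map of $L+c$ is $\A+c\K$, where
$$
\K(P)=[P_+,L]+[L,P]_+\,.
$$
Likewise, replacing $L$ by $L+c$ adds $c$ times \eqref{eq:K} to the right side
of \eqref{eq:adler}. The two expressions in \eqref{eq:A} show that
\begin{enumerate}[(i)]
\item $\A+c\K$ takes values of order $<N$, and kills operators of order $<-N$;
\item if $L$ is differential, then $\A+c\K$ takes differential values, and kills
differential operators.
\end{enumerate}
By Lemma \ref{lem:adler}, the coefficient of $z^{-i-1}w^{-j-1}$ on the right of
\eqref{eq:adler} and of \eqref{eq:K} therefore vanishes unless $i,j\in I$. So
Theorem \ref{thm:master} provides brackets $H$ and $K$ given by these
formulas, and $L+c$ is of Adler type for $H+cK$. By Theorem \ref{thm:adler},
$H+cK$ is a double PVA structure for every $c$. The axioms are homogeneous
polynomial conditions on the bracket and $\mb F$ is infinite, so (a) follows.
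Part (b) follows from Theorem \ref{thm:Vm}, as \eqref{eq:Vm} is linear in the
bracket.

Let $M=\partial+\cdots$ be the $N$-th root of $L$, whose coefficients are
determined recursively. For $D\in\mf D$, cyclicity of the trace gives
$$
\tint Dh_k=N\Tr(M^{k-1}DM)=\Tr(M^{k-N}DL)\,.
$$
So, if $M^{k-N}=\sum_i\partial^i\circ F_i$, then $(u_i,F_i)_{i\in I}$ is a
gradient of $h_k$. By Lemma \ref{lem:adler}, (i) and (ii), and since $M$
commutes with $L$,
\begin{align*}
\{\tint h_k,L\}_H&=\A(M^{k-N})=[(M^k)_+,L]\,,\\
\{\tint h_k,L\}_K&=\K(M^{k-N})=[(M^{k-N})_+,L]\,.
\end{align*}
For $k\leq N$, the operator $(M^{k-N})_+$ is $0$ or $1$. An element of $\mf D$
is determined by its value on $L$, so the first two sentences of (c) follow.
For either bracket, $\{h_k,h_l\}$ has the form $\Tr(M^{l-N}[B,L])$, which is
zero. Hence the flows commute, by \eqref{eq:hom}.
\end{proof}

\section{Dirac reduction of non-local double Poisson vertex algebras}
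\label{sec:dirac}

\subsection{Non-local brackets}

A \emph{non-local} $2$-fold $\lambda$-bracket is a bilinear map
$\Pi:\mc V\times\mc V\to\mc E$ satisfying \eqref{eq:bracket}. Then $T_{abc}$
lies in $\mc N=\mc V^{\otimes3}((\lambda^{-1}))((\mu^{-1}))$. Let
$$
\mc T=\mc V^{\otimes3}[[\lambda^{-1},\mu^{-1},\nu^{-1}]][\lambda,\mu,\nu]
\big/(\lambda+\mu+\nu+\partial)\,.
$$
The change of variable $\nu\mapsto-\nu-\partial$ identifies $\mc T$ with the
space $\mc V^{\otimes3}_{\lambda,\mu}$ of \cite{DSK13,DSKV15}. Setting
$\nu=-\lambda-\mu-\partial$ and expanding for large $\mu$ gives the embedding
$\iota:\mc T\to\mc N$ of \cite{DSK13}. The bracket is \emph{admissible} if every
$T_{abc}$ lies in $\iota\mc T$. A \emph{non-local double PVA} structure is a
skewsymmetric admissible bracket for which \eqref{eq:jacobi}, or equivalently
\eqref{eq:cyc0}, holds in $\mc T$.

We keep the notation of test variables, now with derivatives of all integer
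orders. Thus the monomial $x\otimes y\otimes z\,\lambda^l\mu^m\nu^n$ of $\mc T$
is written as the cyclic word $\tint xp^{(l)}yq^{(m)}zr^{(n)}$, and the
relation defining $\mc T$ is integration by parts. With
$\tau(pa,qb,rc)=\iota^{-1}T_{abc}$, the Jacobi identity is again
\eqref{eq:cyc}.

For $A\in\mc E$, the substitution $p\mapsto A[p]$ replaces $p^{(l)}$ by
$((\lambda+\partial)^lA)[p]$; similarly for $q$ and $r$. It is defined on
$\mc T$ and on $\mc N$, because exponents are bounded above, so that each
coefficient of the result is a finite sum. Substitutions in different
variables commute with each other and with the total derivative $\partial$. On
$\mc N$ the total derivative is $\lambda+\mu+\partial$, which is invertible,
with inverse of order $-1$ in $\mu$. Hence
$A[Y]=\sum_nA_n'(\partial^nY)A_n''$ makes $\mc N$ a left $\mc E$-module.

\begin{lemma}\label{lem:nonlocal}
\begin{enumerate}[(a)]
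\item Let $t\in\mc T$ and $Y=\iota t$. The substitution $p\mapsto A[p]$,
$q\mapsto B[q]$, $r\mapsto E[r]$ sends $t$ to an element of $\mc T$ whose image
under $\iota$ is $E^\dagger\big[\,Y[A[p],B[q]]\,\big]$.
\item Given a non-local bracket and $a\in\mc V$, define $\Delta:\mc E\to\mc N$
by $\Delta U=\ldb a_\lambda U(\mu)\rdb_L$. Then
$\Delta(UV)=U[\Delta V]+(\Delta U)[p,V[q]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By definition $\iota\tint Zr^{(n)}=(-\partial)^nZ$, whence
$\iota\tint Z\,E[r]=E^\dagger[Z]$. Apply this to each term of $t$, using
$((\lambda+\partial)^nE)^\dagger=E^\dagger(-\lambda)^n$ and the fact that the
substitutions in $p,q$ commute with $\partial^{\pm1}$.

(b) By sesquilinearity, $\Delta$ commutes with the total derivative, hence with
all its integer powers. By the Leibniz rule,
$\Delta(xVy)=x(\Delta V)y+\Pi_{xa}[p]\,V[q]\,y$ for $x,y\in\mc V$. Apply these
two facts to $(UV)[q]=\sum_nU_n'(\partial^nV[q])U_n''$.
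\end{proof}

\subsection{The Dirac bracket}

\begin{theorem}[{\cite[Thm.~4.4]{DSKV15}}]\label{thm:dirac}
Let $\mc V$ be a non-local double PVA, and let
$\theta_1,\dots,\theta_\ell\in\mc V$ be such that the matrix
$C=(\Pi_{\theta_\alpha\theta_\beta})$ is invertible over $\mc E$. Then
$$
\Pi^D_{ba}=\Pi_{ba}
-\sum_{\alpha,\beta}\Pi_{b\theta_\alpha}(C^{-1})_{\alpha\beta}\,\Pi_{\theta_\beta a}
$$
is a non-local double PVA structure on $\mc V$, for which every
$\theta_\alpha$ is central.
\end{theorem}
\begin{proof}
To $a\in\mc V$ we attach the pairs $(a_i,A_i)_{i=0}^\ell$ given by
$$
(a_0,A_0)=(a,1)\,,\qquad
(a_\alpha,A_\alpha)
=\Big(\theta_\alpha,\,-\sum_\beta(C^{-1})_{\alpha\beta}\Pi_{\theta_\beta a}\Big)
\quad(\alpha\geq1)\,.
$$
In the same way we attach $(b_j,B_j)$ to $b$ and $(c_k,E_k)$ to $c$. Then
$\Pi^D_{xa}=\sum_i\Pi_{xa_i}A_i$. This is a $\partial$-derivation in $x$, and it
vanishes for $x=\theta_\alpha$. Together with the adjoint statement, this gives
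\begin{equation}\label{eq:stationary}
\sum_j\Pi_{c_kb_j}B_j=0\quad(k\geq1)\,,\qquad
\sum_kE_k^\dagger\,\Pi_{c_kb_j}=0\quad(j\geq1)\,.
\end{equation}
Consequently
\begin{equation}\label{eq:sandwich}
\Pi^D_{cb}=\sum_{j,k}E_k^\dagger\,\Pi_{c_kb_j}B_j\,.
\end{equation}
This expression is visibly skewsymmetric. So $\Pi^D$ satisfies
\eqref{eq:bracket}, and the $\theta_\alpha$ are central.

Apply $\Delta=\ldb a_\lambda-\rdb^D_L$ to \eqref{eq:sandwich}, using Lemma
\ref{lem:nonlocal}(b). The terms containing $\Delta B_j$ or $\Delta E_k^\dagger$
vanish: for index $0$ because $\Delta1=0$, and for index $\geq1$ by
\eqref{eq:stationary}. Since
$\Delta\Pi_{c_kb_j}=\sum_iT_{a_ib_jc_k}[A_i[p],q]$, we are left with
$$
T^D_{abc}=\sum_{i,j,k}E_k^\dagger\big[\,T_{a_ib_jc_k}[A_i[p],B_j[q]]\,\big]\,.
$$
By Lemma \ref{lem:nonlocal}(a), $\Pi^D$ is admissible, and
\begin{equation}\label{eq:diracT}
\tau^D(pa,qb,rc)=\sum_{i,j,k}\tau(pa_i,qb_j,rc_k)
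\Big|_{p\mapsto A_i[p],\ q\mapsto B_j[q],\ r\mapsto E_k[r]}\,.
\end{equation}
The three arguments are treated in the same way in \eqref{eq:diracT}. Hence the
cyclic sum \eqref{eq:cyc} for $\tau^D$ is obtained by substitution from cyclic
sums for $\tau$, all of which are zero.
\end{proof}

\end{document}
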